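\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}
\title{\textbf{Optimal averaging and boundary regularity for Radiative Transfer in the half-space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal gain of spatial regularity, up to the boundary, for the forward-peaked Radiative Transfer equation of order $2s$ in the half-space. The averaging lemma of Alonso and Cuba gains $\frac{s}{8(1+2s)}$ derivatives. We prove that the exact gain is $\frac{s}{3+2s}$ for their boundary weight and $\frac{s}{2+2s}$ for incoming data of finite energy flux. Both are cases of a sharp two-parameter family of estimates. For smooth incoming data and positive times, we show that the exact Sobolev threshold is $1-\frac{s^2}{(1+s)(1+2s)}$.
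\end{abstract}

\section{Introduction}
The intensity $u(t,x,\theta)$ of radiation travelling through a scattering medium that fills $\R^d_+=\{x=(\bar x,x_d)\,|\,x_d>0\}$ is governed by the radiative transfer equation (RTE)
\begin{equation}\label{rte}
\left\{\begin{array}{cll}
\partial_tu+\theta\cdot\nabla_xu=\I u&\text{in}&(t_0,t_1)\times\R^d_+\times\Sp,\\
u=u_0&\text{on}&\{t=t_0\}\times\R^d_+\times\Sp,\\
u=g&\text{on}&(t_0,t_1)\times\{x_d=0\}\times\{\theta_d>0\}.
\end{array}\right.
\end{equation}
Scattering acts on the direction alone, through
\[
\I u(\theta)=\mathrm{p.v.}\int_{\Sp}\big(u(\theta')-u(\theta)\big)\,b_s(\theta,\theta')\dd\theta'.
\]
Throughout, $d\ge2$, $s\in(0,1)$, and the kernel is of forward-peaked type,
\[
b_s(\theta,\theta')=\frac{b_0}{(1-\theta\cdot\theta')^{\frac{d-1}2+s}}+b_1(\theta\cdot\theta'),
\]
with a constant $b_0>0$ and a function $b_1\ge0$ that is integrable in $\theta'$. This class contains the kernels of \cite{AC}. In weak form,
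\begin{equation}\label{weak}
\langle\I u,w\rangle=-\frac12\iint\big(u(\theta')-u(\theta)\big)\big(w(\theta')-w(\theta)\big)\,b_s(\theta,\theta')\dd\theta\dd\theta'.
\end{equation}

In the whole space, the smoothing effect of the RTE was established by Alonso and Sun \cite{AS} and by Gomez, Pinaud and Ryzhik \cite{GPR1,GPR2}, following the hypoelliptic method of Bouchut \cite{Bou}. The half-space was treated by Alonso and Cuba. Their main result, \cite[Theorem 2.1]{AC}, is the averaging lemma
\begin{equation}\label{old}
\|(-\Delta_x)^{s_0/2}\tilde u\|_{L^2}\le C\big(\|u_0\|_{L^2}+\|u\|_{L^2_{t,x}H^s_\theta}+\|\theta_d\,g\|_{L^2}\big),\qquad s_0=\frac{s}{8(1+2s)},
\end{equation}
where $\tilde u$ is the extension by zero (see the remark closing Section 2 about the angular norm). At the end of \cite[Section 3.1]{AC} they leave open the optimal regularity near the boundary.

More is known for local diffusion in velocity. H\"older estimates up to the boundary are proved in \cite{HJV,Sil,Zhu}, and the optimal exponent $1/2$ is due to Kim and Weidner \cite{KW1}. The same authors \cite{KW2} transfer regularity in the half-space by treating the trace as a singular source for the zero extension. Sharp trace estimates are due to Niebel and Valentini \cite{NV}, and singular grazing profiles appear as obstructions to Sobolev regularity in \cite{DMR}. We know of no earlier improvement of \eqref{old}.

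Here we answer the question of \cite{AC} in two senses. First, we compute the best exponent in the averaging lemma. If $u$ is measured in $L^2_{t,x}H^\beta_\theta$ with $\beta\ge s$, and $g$ in $L^2$ with weight $\theta_d^a$, $a\ge1$, then the gain is exactly
\[
\sigma(\beta,a)=\frac{\beta}{1+a+2\beta},
\]
endpoint included. In particular, \eqref{old} holds with $s_0=\frac s{3+2s}$ and with no larger exponent. The obstruction is a thin, nearly grazing beam that oscillates along its direction of travel. Second, we compute the regularity that solutions with smooth $g$ reach at positive times. They lie in $H^\sigma(\R^d_+;L^2_\theta)$ for every
\[
\sigma<\sigma_*:=1-\frac{s^2}{(1+s)(1+2s)},
\]
and in the Besov space $B^{\sigma_*}_{2,\infty}$. For $g=0$, every nonzero nonnegative solution fails to be in $H^{\sigma_*}$ once the radiation has reached the wall. For Henyey--Greenstein scattering, $s=1/2$, the exponent $1/32$ in \eqref{old} thus becomes $1/8$, and $\sigma_*=11/12$.

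The rest of Section 1 sets up traces and energy estimates. Section 2 proves the averaging lemma and its optimality. Section 3 identifies $\sigma_*$. Section 4, which depends only on Section 1, constructs the solutions. The Appendix collects the estimates on the sphere and an explicit grazing profile.

\subsection{Functional spaces and notation.}
We write $|w|_\beta$ for the norm of $H^\beta_\theta=H^\beta(\Sp)$. The $L^2$ norm of $|u|_\beta$ in all remaining variables is $\|u\|_\beta$, and $\|u\|=\|u\|_0$. All measures are unweighted unless a weight is displayed, and $z_\pm=\max\{\pm z,0\}$. By \eqref{weak},
\begin{equation}\label{coer}
|w|_0^2-\langle\I w,w\rangle\sim|w|_s^2,\qquad |\I w|_\beta\lesssim|w|_{\beta+2s}\quad(\beta\in\R).
\end{equation}
The second bound follows from the first, because $\I$ commutes with orthogonal maps and so acts as a scalar on each space of spherical harmonics.

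\subsection{The notion of solution.}
Put $Y=\partial_t+\theta\cdot\nabla_x$, $\Lc=\theta\cdot\nabla_x-\I$ and
\[
Q=(t_0,t_1)\times\R^d_+,\qquad\Sigma=(t_0,t_1)\times\partial\R^d_+\times\Sp,\qquad\Sigma_-=\Sigma\cap\{\theta_d>0\}.
\]
We work with real functions in the space
\[
\W=\big\{u\in C([t_0,t_1];L^2_{x,\theta})\cap L^2(Q;H^s_\theta)\ \big|\ Yu\in L^2(Q;H^{-s}_\theta)\big\}.
\]
A \emph{solution} is a function $u\in\W$ with $Yu=\I u$. Its incoming datum $g$ is the restriction to $\Sigma_-$ of the trace constructed next.

\subsection{Traces and energy estimates.}
The following arguments are standard for local diffusion; compare \cite{Sil} for the quadratic weight and \cite{Mis} for the truncation.

\begin{prop}\label{green}
Each $u\in\W$ has a trace $\gamma u$, and $u\mapsto\theta_d\gamma u$ is continuous from $\W$ to $L^2(\Sigma)$. The extension $\tilde u$ by zero outside $Q$ satisfies
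\begin{equation}\label{ext}
Y\tilde u=\widetilde{Yu}+\tilde u(t_0)\,\delta_{t=t_0}-\tilde u(t_1)\,\delta_{t=t_1}+\theta_d\,\gamma u\,\delta_{x_d=0}.
\end{equation}
If $\psi(\theta)$ is Lipschitz and $|\psi|\le C|\theta_d|$, then
\begin{equation}\label{wgreen}
\Big[\iint\psi u^2\dd x\dd\theta\Big]_{t_0}^{t_1}-\int_\Sigma\theta_d\,\psi\,(\gamma u)^2=2\int_Q\langle Yu,\psi u\rangle .
\end{equation}
If $M\ge0$ and $z=(u-M)_+$, then
\begin{equation}\label{tgreen}
\|z(t_1)\|^2\le\|z(t_0)\|^2+\int_{\Sigma_-}\theta_d\,(\gamma u-M)_+^2+2\int_Q\langle Yu,z\rangle .
\end{equation}
\end{prop}
\begin{proof}
Let $u_\epsilon=\int u(t,x+\epsilon y,\theta)j(y)\dd y$, where $j\in C_c^\infty(\R^d_+)$ is a probability density. Then $u_\epsilon\to u$ in $\W$. Also $\nabla_xu_\epsilon\in L^2(Q;H^s_\theta)$ and $\partial_tu_\epsilon\in L^2(Q;H^{-s}_\theta)$. Integration by parts and the usual chain rule for the triple $H^s\subset L^2\subset H^{-s}$ give \eqref{ext} and \eqref{wgreen} for $u_\epsilon$. Taking $\psi=\theta_d$ and the function $u_\epsilon-u_{\epsilon'}$ shows that $\theta_du_\epsilon|_{x_d=0}$ is Cauchy in $L^2(\Sigma)$. Its limit defines $\theta_d\gamma u$, and both identities pass to the limit.

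Next let $H(0)=0$ and $H'(y)=2\min\{(y-M)_+,N\}$, and take a cutoff $\xi\in C_c^\infty(\R^{d-1})$, $0\le\xi\le1$, in $\bar x$. The identity
\[
\Big[\iint\xi H(u)\Big]_{t_0}^{t_1}-\int_\Sigma\theta_d\,\xi H(\gamma u)=\int_Q\xi\langle Yu,H'(u)\rangle+\int_{Q\times\Sp}H(u)\,\theta\cdot\nabla\xi
\]
holds for $u_\epsilon$. It also holds for $u$: the boundary term converges because $H$ is Lipschitz, and $H'(u_\epsilon)\rightharpoonup H'(u)$ in $L^2(Q;H^s_\theta)$. Discard the nonnegative outgoing term, let $\xi\uparrow1$ with $\|\nabla\xi\|_{L^\infty}\to0$, and let $N\to\infty$. This gives \eqref{tgreen}.
\end{proof}

Apply \eqref{tgreen} to $\pm u$ with $M=0$ and use \eqref{coer}. Every solution then satisfies
\begin{equation}\label{energy}
\sup_t\|u(t)\|^2\le E:=\|u_0\|^2+\|\theta_d^{1/2}g\|^2,\qquad\|u\|_s^2\le C(1+t_1-t_0)E.
\end{equation}
Similarly, $|u|\le M$ if $|u_0|,|g|\le M$. Set $b_*=\inf b_s>0$.

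\begin{cor}[Comparison]\label{comp}
Let $z\in\W$ with $z(t_0)\le0$, $\gamma z\le0$ on $\Sigma_-$, and $F=(Y-\I)z\in L^2$. If $F\le b_*\int_{\Sp}z_-\dd\theta'$ almost everywhere on $\{z>0\}$, then $z\le0$. In particular this holds if $F\le0$ on $\{z>0\}$.
\end{cor}
\begin{proof}
By \eqref{weak}, $\langle\I z,z_+\rangle\le-b_*\int z_+\dd\theta\int z_-\dd\theta'$. Hence $\langle Yz,z_+\rangle\le0$, and \eqref{tgreen} applies on every interval $(t_0,t)$.
\end{proof}

\section{The optimal averaging lemma in the half-space}
As in \cite{AC}, spatial derivatives in this section act on the zero extension. We write $\hat u(\omega,k,\theta)$, $k=(\bar k,k_d)$, for the Fourier transform of $\tilde u$ in $(t,x)$. Formula \eqref{ext} contains the outgoing trace and the final state. These two terms are left out of the computation in \cite{AC}; we keep them and estimate them with a weight adapted to the tangential frequency.

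\begin{thm}\label{main}
Let $\beta\ge s$, $a\ge1$ and $\sigma=\frac\beta{1+a+2\beta}$. There is $C=C(d,s,\beta,a)$ such that every $u\in\W$, with $g=\gamma u|_{\Sigma_-}$, satisfies
\begin{equation}\label{avg}
\|(-\Delta_x)^{\sigma/2}\tilde u\|\le C\big(\|u(t_0)\|+\|u\|_\beta+\|Yu\|_{-s}+\|\theta_d^{a/2}g\|\big).
\end{equation}
In particular, solutions of \eqref{rte} satisfy, with $C$ depending also on $b_s$,
\begin{equation}\label{avg2}
\|(-\Delta_x)^{\sigma/2}\tilde u\|\le C\big(\|u_0\|+\|u\|_\beta+\|\theta_d^{a/2}g\|\big).
\end{equation}
For every kernel and every time interval, \eqref{avg2} is false with any larger exponent, even for nonnegative solutions with $u_0=0$.
\end{thm}

\begin{proof}[Proof of the estimate]
By \eqref{coer} it suffices to prove \eqref{avg}. Let $X$ be its left side and $N$ the sum of the four norms on the right, assumed finite. Put
\[
f=Yu,\qquad m=a-1+2\beta,\qquad\text{so that}\quad\sigma=\frac\beta{2+m},\quad m\ge2\beta\ge2s.
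\]
The Fourier projections onto $2^j\le(1+|\bar k|^2)^{1/2}<2^{j+1}$, $j\ge0$, commute with $Y$ and $\gamma$ and are orthogonal for every norm in \eqref{avg}. So we may assume that $u$ has tangential spectrum in one such set.

\step{The boundary terms.} Define
\[
\rho=2^{-j/(2+m)},\qquad\kappa(\theta)=\min\{1,|\theta_d|/\rho\},\qquad\psi=|\theta_d|^{a-1}\kappa .
\]
Then $\kappa\ge|\theta_d|$, $0\le\psi\le|\theta_d|^{a-1}$ and $|\nabla\psi|\le a/\rho$. By \eqref{wgreen} and \eqref{mult},
\begin{equation}\label{T}
\mathcal T:=\iint\psi\big(u(t_0)^2+u(t_1)^2\big)+\int_\Sigma|\theta_d|\,\psi\,(\gamma u)^2\lesssim N^2+N\rho^{-s}\|u\|<\infty.
\end{equation}
Since $\rho^{-s}\le2^{j\sigma}$, we also have $\rho^{-s}\|u\|\lesssim X+N$. It is therefore enough to show
\begin{equation}\label{goal}
X^2\lesssim N^2+\mathcal T .
\end{equation}
Indeed, $X$ is then finite and $X^2\lesssim N^2+NX$.

\step{The estimate at one frequency.} With $p=\omega+\theta\cdot k$, formula \eqref{ext} reads
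\begin{equation}\label{ft}
\mathrm ip\,\hat u=\hat f+\mathcal B,\qquad
\mathcal B=\mathrm e^{-\mathrm i\omega t_0}\mathcal F_x\tilde u(t_0)-\mathrm e^{-\mathrm i\omega t_1}\mathcal F_x\tilde u(t_1)+\theta_d\,\mathcal F_{t,\bar x}\gamma u .
\end{equation}
Fix $(\omega,k)$ with $|k|\ge1$ and let $r=|k|^{-1/(2+m)}$. Then $|k|r^2=r^{-m}$ and $|k|^\sigma=r^{-\beta}$. Let $\vartheta\in[0,\pi]$ be the angle between $\theta$ and $k$, and let $\vartheta_0$ minimize $|\omega+|k|\cos\vartheta|$ on $[0,\pi]$. By concavity of the sine,
\[
|p|\ge|k|\,|\cos\vartheta-\cos\vartheta_0|\gtrsim|k|\,|\vartheta-\vartheta_0|\big(|\vartheta-\vartheta_0|+\sin\vartheta\big).
\]
We remove the resonant and the grazing directions together with the cutoff
\[
\chi=\chi_0(|\vartheta-\vartheta_0|/r)\,\chi_0(|\theta_d|/r),\qquad\chi_0(y)=\min\{1,(y-1)_+\}.
\]
On its support,
\begin{equation}\label{supp}
|\theta_d|\ge r,\qquad|p|\gtrsim|k|\,r\,(r+\sin\vartheta)\ge r^{-m}.
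\end{equation}
Since $|\nabla_\theta p|=|k|\sin\vartheta$, the function $M=\chi^2/p$ satisfies $|M|+r|\nabla M|\lesssim r^m$. Pair \eqref{ft} with $M\hat u$ and use \eqref{mult} to get
\[
|\chi\hat u|_0^2\lesssim r^m|\hat f|_{-s}\big(|\hat u|_s+r^{-s}|\hat u|_0\big)+|\chi\mathcal B/p|_0\,|\hat u|_0 .
\]
On the other hand, \eqref{band} gives $|\hat u|_0\lesssim|\chi\hat u|_0+r^\beta|\hat u|_\beta$. As $r^m\le r^{2\beta}$ and $r^{m-s}\le r^\beta$, Young's inequality yields
\begin{equation}\label{onefreq}
|k|^{2\sigma}|\hat u|_0^2\lesssim|\hat u|_\beta^2+|\hat f|_{-s}^2+\int_{\Sp}J\,|\mathcal B|^2\dd\theta,\qquad J=r^{-2\beta}\frac{\chi^2}{p^2}.
\end{equation}
Set $J=0$ for $|k|<1$.

\step{Two integrals of $J$.} We claim that $\kappa\,(r+\sin\vartheta)\gtrsim r$ whenever $|\theta_d|\ge r$. If $|\theta_d|\ge1/2$, then $\kappa\ge1/2$. If $|\bar k|\ge|k|/4$, then $2^j\ge|k|/8$, so $\rho\le3r$ and $\kappa\ge1/3$. In the remaining case $|\cos\vartheta|\le3/4$, so $\sin\vartheta\ge1/2$, while $\kappa\ge|\theta_d|\ge r$. This proves the claim.

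By \eqref{supp}, on the support of $\chi$ we now have
\[
|p|\gtrsim L:=r^{-m}/\kappa,\qquad r^{-2\beta}=r^{a-1}\kappa L\le\psi L .
\]
Therefore
\[
J\lesssim\psi\,\mathbf 1_{\{r\le|\theta_d|\}}\frac{L}{L^2+p^2}.
\]
It follows that
\begin{equation}\label{twoint}
\int_\R J\dd\omega\lesssim\psi,\qquad\int_\R|\theta_d|\,J\dd k_d\lesssim\psi .
\end{equation}
The first bound holds because $L$ does not depend on $\omega$. For the second, write $p=\theta_d(k_d-k^*)$ and $L/|\theta_d|=c|k|^\mu$. Here $\mu=m/(2+m)$, and neither $k^*$ nor $c=(\kappa|\theta_d|)^{-1}$ depends on $k_d$. When $r\le|\theta_d|$ we have $c|k|^\mu=|k|r^2/(\kappa|\theta_d|)\le|k|$, so Proposition \ref{integral} applies.

\step{End of the argument.} Integrate \eqref{onefreq} over $\omega\in\R$ and $|k|\ge1$. The moduli of the first two terms of $\mathcal B$ do not depend on $\omega$, and the third term does not depend on $k_d$. By \eqref{twoint} and Plancherel's theorem, $\mathcal B$ contributes at most $C\mathcal T$. The frequencies $|k|<1$ contribute at most $\|u\|^2$ to $X^2$. This proves \eqref{goal}.
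\end{proof}

\begin{proof}[Proof of optimality]
Keep $m=a-1+2\beta$. For small $r>0$ and a constant $c_0\in(0,1)$ fixed below, put
\[
\tau=c_0r^m,\qquad K=\frac1{r^2\tau},\qquad\epsilon=\tau r^{-2s}=c_0\,r^{a-1+2(\beta-s)}.
\]
Implicit constants do not depend on $r$ or $c_0$. Translate time so that $t_0<0<t_1=\tau$.

\step{The beam.} Choose three nonnegative functions with unit $L^2$ norm: a Schwartz function $A_1(\bar x)$ with spectrum in the unit ball, a function $A_2\in C_c^\infty(-1,0)$, and a rescaled bump $\chi(\theta)$ with $|\chi|_l\lesssim r^{-l}$ for all $l\ge0$, supported within distance $r/2$ of $\sqrt{1-4r^2}\,e_1+2re_d$. Let $w\ge0$ solve $Yw=\I w$ in the whole space, for $0<t<\tau$, with initial value
\[
w_0=(1+\cos Kx_1)\,A_1(\bar x)\,(r\tau)^{-1/2}A_2\big(x_d/(r\tau)\big)\,\chi(\theta).
\]
This solution is smooth, since at each frequency $k$ the generator $\I-\mathrm i\theta\cdot k$ is a bounded perturbation of $\I$ on every $H^l_\theta$; quantitative bounds follow below. Define $u=0$ for $t<0$ and $u=w|_{x_d>0}$ for $t\ge0$. As $w_0$ vanishes on $\R^d_+$, this is a solution of \eqref{rte} with $u_0=0$.

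Write $w=w^0+w^1$, where $w^0=w_0(x-t\theta,\theta)$. On the support of $\chi$ we have $|\nabla_\theta\theta_1|\le3r$. Hence, on the support of $\mathcal F_xw_0$,
\[
|\nabla_\theta^l(t\,\theta\cdot k)|\lesssim r^{-l}(1+r\tau|k_d|),\qquad l\ge1,\quad 0\le t\le\tau.
\]
The Fourier transform of $A_2$ decays rapidly, so
\begin{equation}\label{free}
\|\nabla_x^iw^0(t)\|_l\lesssim K^ir^{-l}
\end{equation}
for integers $i,l\ge0$, and by interpolation for real $l\ge0$.

The remainder solves $(Y-\I)w^1=\I w^0$, $w^1(0)=0$. Let $Z$ be any product of the operators $K^{-1}\partial_{x_i}$ and $r^2(\theta_i\partial_{\theta_j}-\theta_j\partial_{\theta_i})$. It commutes with $\I$, and $\|Z\I w^0(t)\|\lesssim r^{-2s}$ by \eqref{free} and \eqref{coer}. The commutator $[Z,Y]$ is a sum of such products with fewer angular factors, with coefficients of size $O(r^2K)=O(1/\tau)$. The energy estimate and induction on the number of angular factors give $\sup_t\|Zw^1(t)\|+\|Zw^1\|_s\lesssim\epsilon$. By interpolation,
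\[
\sup_t\|w^1(t)\|\lesssim\epsilon,\qquad\|w^1\|_{s+l}\lesssim\epsilon\,r^{-2l}\quad(l\ge0).
\]
Taking $l=0$ and $l=\beta-s$, and using \eqref{free}, we find
\begin{equation}\label{wnorm}
\|w\|_s^2\lesssim\epsilon,\qquad\|w\|_\beta^2\lesssim\tau r^{-2\beta}+\big(\epsilon r^{-2(\beta-s)}\big)^2\lesssim r^{a-1}.
\end{equation}

\step{The incoming datum.} The flow is an $L^2$ contraction and commutes with $\partial_{x_d}$. Thus
\[
\|g\|^2\le2\|w\|\,\|\partial_{x_d}w\|\lesssim\tau\,(r\tau)^{-1}=r^{-1}.
\]
Let $\psi=\min\{1,(\theta_d/(3r)-1)_+\}$, so that $\psi w_0=0$. The identity \eqref{wgreen} for the half-space $\{x_d<0\}$, together with \eqref{mult} and \eqref{wnorm}, gives
\[
\int_{\Sigma_-}\theta_d\,\psi\,g^2\lesssim\|w\|_s\big(\|w\|_s+r^{-s}\|w\|\big)\lesssim\epsilon\le r^{a-1}.
\]
Since $\theta_d^a\le(6r)^a+\theta_d\psi$ on $\Sigma_-$, we get $\|\theta_d^{a/2}g\|^2\lesssim r^{a-1}$. So the square of the right side of \eqref{avg2} is $O(r^{a-1})$.

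\step{The lower bound.} On the support of $\chi$ we have $\theta_d\ge3r/2$. Hence $w^0(t)$ is supported in $\R^d_+$ for $2\tau/3<t<\tau$. Its part with $|\bar k|\ge K/2$ has norm $1/\sqrt2$. Fix $c_0$ so small that $\|w^1(t)\|\le1/5$. Then, for $\sigma'>0$,
\[
\|(-\Delta_x)^{\sigma'/2}\tilde u\|^2\gtrsim\tau K^{2\sigma'}=c_0^{1-2\sigma'}r^{m-2\sigma'(2+m)}.
\]
If \eqref{avg2} holds with exponent $\sigma'$, letting $r\to0$ forces $m-2\sigma'(2+m)\ge a-1$, that is, $\sigma'\le\sigma$.
\end{proof}

\begin{cor}\label{data}
Let $\sigma_0=\frac s{2+2s}$. Every solution of \eqref{rte} satisfies
\[
\|u\|_s^2+\|(-\Delta_x)^{\sigma_0/2}\tilde u\|^2\le C(1+t_1-t_0)\big(\|u_0\|^2+\|\theta_d^{1/2}g\|^2\big),
\]
and $\sigma_0$ cannot be increased.
\end{cor}
\begin{proof}
Combine \eqref{energy} with Theorem \ref{main} for $(\beta,a)=(s,1)$.
\end{proof}

\begin{rem}
In \cite{AC} the angular norm is written in stereographic variables. The proof of Theorem 2.1 there, and its Corollary 2.2, use $\|(-\Delta_v)^{s/2}U_{\mathcal J}\|\sim\|u\|_s$. This is \eqref{old}, our case $(\beta,a)=(s,2)$. The statement of that theorem displays $\|u\|+\|(-\Delta_v)^sU_{\mathcal J}\|$ instead. Read literally, it also improves, to $s_0=\sigma_0$.

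Indeed, let $\chi(\theta)$ be smooth, equal to $1$ near $\{\theta_d=0\}$ and supported in $\{|\theta_d|<1/2\}$. By local elliptic regularity, the displayed norms control $\|\chi u\|_{2s}$. For $\eta=1-\chi$, formula \eqref{weak} gives $\langle\I u,\eta^2u\rangle\le\langle\I(\eta u),\eta u\rangle+C|u|_0^2$. So \eqref{wgreen} with $\psi=\eta^2$ yields $\|\eta u\|_s\lesssim\|u_0\|+\|u\|+\|\theta_dg\|$. Thus $\|u\|_s$ and $\|Yu\|_{-s}$ are controlled. Now apply \eqref{avg} to $\chi u$ with $(\beta,a)=(2s,2)$ and to $\eta u$ with $(\beta,a)=(s,1)$, and note that $\frac{2s}{3+4s}>\sigma_0$.
\end{rem}

\section{Optimal regularity up to the boundary}
The zero extension generally jumps at the outgoing boundary. From now on we therefore measure regularity inside $\R^d_+$, through $\Delta_hu=u(\cdot+he_d)-u$ for $0<h\le1$. We take $t_0=0$ and set
\[
n=1+2s,\qquad\lambda=\frac s{1+s},\qquad\alpha=\frac1{1+s}.
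\]
These numbers satisfy
\begin{equation}\label{numbers}
\alpha+\lambda=1,\qquad n\alpha=1+\lambda,\qquad\sigma_*=\alpha+\frac sn=\frac12+\frac{1+2\lambda}{2n}\in\Big(\frac12,1\Big).
\end{equation}

\begin{thm}\label{reg}
Let $u_0\in L^2_{x,\theta}$, let $g$ be the restriction of some $G\in C_c^\infty(\R^{1+d}\times\Sp)$, and let $u$ solve \eqref{rte} for $t>0$. For every $T>0$ there is $C=C(d,b_s,T,G)$ such that
\begin{equation}\label{upper}
\|u(T,\cdot+y,\cdot)-u(T)\|\le C(1+\|u_0\|)\,|y|^{\sigma_*},\qquad|y|\le1,\quad y_d\ge0.
\end{equation}
In particular, $u(T)\in H^\sigma(\R^d_+;L^2_\theta)$ for all $\sigma<\sigma_*$.

Suppose moreover that $g=0$, that $0\le u_0\not\equiv0$, and that $T$ exceeds the distance from the support of $u_0$ to $\{x_d=0\}$. Then there is $c>0$ such that
\begin{equation}\label{lower}
\|\Delta_hu(T)\|\ge c\,h^{\sigma_*}\quad\text{for all small }h,
\end{equation}
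and $u(T)\notin H^{\sigma_*}(\R^d_+;L^2_\theta)$.
\end{thm}

The idea is that $\Delta_hu$ is again a solution. We bound its incoming datum with a barrier and then apply Corollary \ref{data} repeatedly. Self-similar barriers at the grazing set were used for local diffusion in \cite{HJV}.

\subsection{Boundedness and tangential regularity.}
Let $P_t$ be the solution semigroup for $g=0$, see Section 4. A \emph{tangential derivative} is a monomial in $\partial_t,\partial_{x_1},\dots,\partial_{x_{d-1}}$, possibly the identity. A priori bounds for derivatives in $\bar x$ appear in \cite[Section 3.1]{AC}.

\begin{prop}\label{smooth}
For every tangential derivative $\partial$ and every $t>0$, the map $u_0\mapsto\partial P_tu_0$ is bounded from $L^2$ to $L^2\cap L^\infty$, and $\partial P_{t+t'}=P_{t'}\partial P_t$ for $t'\ge0$.
\end{prop}
\begin{proof}
Let $\|u_0\|=1$ and $u=P_tu_0$. By Corollary \ref{data}, $\tilde u$ is bounded in $L^2(0,2;H^{\sigma_0}(\R^d\times\Sp))$, hence in $L^2(0,2;L^{2q})$ for some $q>1$. The semigroup contracts $L^2$ and $L^\infty$, so $\|u(t)\|_{L^{2q}}$ is nonincreasing. Thus $\|P_t\|_{L^2\to L^{2q}}\le Ct^{-1/2}$ for $t\le1$. Interpolation with $L^\infty$ gives
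\[
\|P_t\|_{L^{2q^j}\to L^{2q^{j+1}}}\le(Ct^{-1/2})^{q^{-j}},\qquad j\ge0.
\]
Compose these bounds at the times $2^{-j-1}t$. The product of the constants converges, so $P_t:L^2\to L^\infty$ is bounded.

Let $S_h$ be either $P_h$ or translation by $h$ in one of $x_1,\dots,x_{d-1}$. By \eqref{ext}, $\partial_t\tilde u$ and $\nabla_x\tilde u$ are bounded in $L^2(0,2;H^{-1}(\R^d\times\Sp))$. Interpolating with the $H^{\sigma_0}$ bound, we get $\|(S_h-1)u\|_{L^2(0,1;L^2)}\le Ch^\nu$ for $h\le1$, where $\nu=\sigma_0/(1+\sigma_0)$. As $S_h$ commutes with $P_t$, monotonicity in time gives $\|(S_h-1)P_t\|\le Ct^{-1/2}h^\nu$ in operator norm, for $t\le1$. Hence
\[
\|(S_h-1)^NP_t\|\le\|(S_h-1)P_{t/N}\|^N\le C_{N,t}\,h^{N\nu}.
\]
For a contraction semigroup with generator $A$, a bound $\|(S_h-1)^Nf\|\le Mh^{\nu'}$ for $h\le1$, with $1<\nu'<N$, implies $f\in D(A)$ and $\|Af\|\lesssim M+\|f\|$; see \cite[Chapter 3]{BB}. Taking $N>1/\nu$ shows that first order tangential derivatives of $P_t$ are bounded on $L^2$. The semigroup property gives the rest.
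\end{proof}

Fix $T>0$. Call a solution on $(T/2,2T)$ \emph{tame} if it is bounded, vanishes for $x$ outside some ball, and has incoming datum $G|_{\Sigma_-}$ with $G\in C_c^\infty$. Constants in estimates for tame solutions may depend on $d$, $b_s$, $T$, $G$, the supremum of the solution and the radius of the ball. They do not depend on the centre of the ball.

\subsection{A barrier at the grazing set.}
Let $\phi$ be the profile of Proposition \ref{profile} and $D>0$ the constant of Proposition \ref{zonal}. Fix $\chi\in C_c^\infty(-3,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. For $0<\delta\le1/4$ define
\[
\Phi(x_d,\theta)=\chi(\theta_d/\delta)\,\phi(Dx_d,\theta_d)\ge0.
\]
This function is continuous and vanishes on $\Sigma_-$.

\begin{prop}\label{barrier}
The function $\Lc\Phi$ is bounded where $x_d$ is bounded, and $\eta\Phi\in\W$ for all $\eta\in C_c^\infty(\R^{1+d})$. If $\delta$ is small enough, then $\Lc\Phi\ge1$ for $x_d<\delta^n$ and $|\theta_d|\le\delta$.
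\end{prop}
\begin{proof}
By \eqref{phib}, the function $f=\chi(\cdot/\delta)\phi(Dx_d,\cdot)$ satisfies $[f]\lesssim(\delta+x_d^{1/n})^\lambda$, in the notation of Proposition \ref{zonal}. For $|\theta_d|\le\delta$, that proposition and \eqref{model} give
\[
\Lc\Phi=Dc_s\int_\R\frac{(1-\chi(v/\delta))\,\phi(Dx_d,v)}{|v-\theta_d|^{n}}\dd v+O\big((\delta+x_d^{1/n})^\lambda\big).
\]
This is bounded for bounded $x_d$, since $\lambda<2s$. For $x_d<\delta^n$, keep only $v\in[-4\delta,-3\delta]$. Homogeneity and positivity of $\phi$ give $\Lc\Phi\ge c\delta^{\lambda-2s}-C\delta^\lambda$, which is at least $1$ for small $\delta$.

For $|\theta_d|\ge\delta$, the bound on $\Lc\Phi$ follows from \eqref{phib}, which controls $\partial_{x_d}\Phi$ and two angular derivatives on $\{|\theta_d|\ge\delta/2\}$. Finally, $|\nabla_\theta\Phi|\lesssim(x_d^{1/n}+|\theta_d|)^{\lambda-1}$ for bounded $x_d$, and this is square integrable in $(x_d,\theta)$. Together with $Y\Phi=\Lc\Phi+\I\Phi$, it gives $\eta\Phi\in\W$.
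\end{proof}

We fix such a $\delta$.

\begin{prop}\label{point}
A tame solution satisfies $|u-G|\le C(\Phi+x_d)$ for $3T/4<t<2T$ and $\theta_d>0$.
\end{prop}
\begin{proof}
Let $\eta(t)$ be smooth, with $\eta(T/2)=0$ and $\eta=1$ for $t\ge3T/4$. For small $c>0$, the function $w=c\,\eta(u-G)$ satisfies $|w|\le1$ and $|(Y-\I)w|\le1$. Its initial and incoming data vanish.

Let $C_0$ bound $|\Lc\Phi|$ for $x_d<\delta^n$, and put $A=(C_0+1)/\delta$. By Proposition \ref{barrier},
\[
\Lc(\Phi+Ax_d)=\Lc\Phi+A\theta_d\ge\tfrac12\quad\text{on}\quad O=\big\{x_d<\delta^n,\ \theta_d>-\tfrac1{2A}\big\}.
\]
Take a smooth $\zeta(\theta_d)\ge0$ that equals $1$ for $\theta_d\le-\frac1{2A}$ and $0$ for $\theta_d\ge0$. For large $M$, the function $\Psi=M(\Phi+Ax_d)+\zeta$ satisfies $\Lc\Psi\ge1$ on $O$ and $\Psi\ge1$ off $O$.

Let $\xi(x)\ge0$ be a smooth compactly supported cutoff equal to $1$ near the support of $w$, and put $z=\pm w-\xi\Psi$. Where $z>0$ we have $\xi=1$ locally and $\Psi<1$. Such points lie in $O$, so $(Y-\I)z\le0$ there. Corollary \ref{comp} gives $|w|\le\Psi$.
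\end{proof}

\subsection{Regularity in the normal variable.}
Iterating the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$ gives Marchaud's inequality: for $0<\nu<1$,
\begin{equation}\label{march}
\sup_{h\le1}h^{-\nu}\|\Delta_hu\|\le C_\nu\Big(\|u\|+\sup_{h\le1}h^{-\nu}\|\Delta_h^2u\|\Big).
\end{equation}

\begin{prop}\label{normal}
A tame solution satisfies $\|\Delta_hu\|_{L^2((T,2T)\times\R^d_+;H^s_\theta)}\le Ch^\alpha$.
\end{prop}
\begin{proof}
On $(3T/4,2T)$, the incoming datum $g_h$ of $\Delta_hu$ has bounded support in $\bar x$. By Proposition \ref{point}, $|g_h|\le C(\Phi(h,\theta)+h)$. Put $r=h^{1/n}$. Using \eqref{phiin} and $\lambda<2s$, we find
\[
\|\theta_d^{1/2}g_h\|^2\lesssim h^2+\int_0^rv\,r^{2\lambda}\dd v+\int_r^\infty h^2v^{1+2\lambda-2n}\dd v\lesssim r^{2+2\lambda}=h^{2\alpha}.
\]
Let $3T/4\le t'<t''\le T$. Apply Corollary \ref{data} to $\Delta_hu$ and average over initial times in $(t',t'')$. This gives
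\begin{equation}\label{boot}
\|\Delta_hu\|_{L^2(t'',2T;L^2_xH^s_\theta)}+h^{-\sigma_0}\|\Delta_h^2u\|_{L^2(t'',2T;L^2)}\le C\big(\|\Delta_hu\|_{L^2(t',2T;L^2)}+h^\alpha\big).
\end{equation}
Suppose that $\|\Delta_hu\|\le Ch^\nu$ on $(t',2T)$, with $0\le\nu\le\alpha$. By \eqref{boot} and \eqref{march}, the same holds on $(t'',2T)$ with exponent $\min\{\nu+\sigma_0,\alpha\}$. Starting from $\nu=0$ we reach $\nu=\alpha$ in finitely many steps. One more use of \eqref{boot} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Assume first that $u$ and all its tangential derivatives are tame, and take norms over $(T,2T)$. We have
\[
\theta_d\,\partial_{x_d}\Delta_hu=\I\Delta_hu-\Delta_h\partial_tu-\bar\theta\cdot\Delta_h\nabla_{\bar x}u .
\]
By Proposition \ref{normal}, the right side is $O(h^\alpha)$ in the norm $\|\cdot\|_{-s}$. Integrating in $x_d$ over a length $h$ gives $\|\theta_d\Delta_h^2u\|_{-s}\le Ch^{1+\alpha}$. Also $\|\Delta_h^2u\|_s\le Ch^\alpha$. Inequality \eqref{unc} with $r=h^{1/n}$ now yields
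\[
\|\Delta_h^2u\|\le Ch^{\alpha+s/n}=Ch^{\sigma_*}.
\]
By \eqref{march}, $\|\Delta_hu\|\le Ch^{\sigma_*}$. The same holds for $\partial_tu$, so $\|\Delta_hu(T)\|\le Ch^{\sigma_*}$. Increments in $\bar x$ are $O(|y|)$ because $\nabla_{\bar x}u(T)\in L^2$. This proves \eqref{upper} in the present case.

In general, let $u^G$ be the solution \eqref{lift}, and split $u_0-u^G(0)=\sum_jf_j$ into its restrictions to unit cubes in $x$. Then $u=u^G+\sum_jP_tf_j$. By Propositions \ref{smooth} and \ref{exist}, the first case applies to $u^G$ and, with uniform constants, to each $P_tf_j/\|f_j\|$ with $f_j\ne0$. By finite speed of propagation, the increments of the functions $P_Tf_j$ have supports with bounded overlap. Summing their squared norms gives \eqref{upper}.
\end{proof}

\subsection{Sharpness of the threshold.}
\begin{proof}[Proof of \eqref{lower}]
By Proposition \ref{smooth}, estimate \eqref{upper} applies to all tangential derivatives of $u$, locally uniformly in $t>0$. Since $\sigma_*>1/2$, Sobolev embedding shows that $(t,x)\mapsto u(t,x,\cdot)\in L^2_\theta$ is continuous for $t>0$, $x_d\ge0$. So the density $\varrho=\int u\dd\theta$ is continuous, and the pointwise bounds below hold at each fixed $(t,x)$, for almost every $\theta$.

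\step{From the density to all directions.} Suppose that $\varrho>0$ at a point with $t>0$. Let $\Theta=\Phi$ if the point is on the wall, and $\Theta=1$ otherwise. We claim that
\begin{equation}\label{hopf}
u\ge c\,\Theta\quad\text{near that point, for some }c>0.
\end{equation}
Take a cutoff $0\le\eta(t,x)\le1$, equal to $1$ near the point and compactly supported where $t>0$ and $\varrho\ge c_1>0$. In the interior case, let it also vanish near the wall. The function $z=c\,\eta\Theta-u$ has nonpositive data, and $|(Y-\I)z|\le Cc$. Where $z>0$ we have $\eta>0$, so $\int z_-\dd\theta\ge c_1-Cc$. For small $c$, Corollary \ref{comp} gives \eqref{hopf}.

\step{Positivity at the wall.} By the hypothesis on $T$ and the continuity of $P_tu_0$ at $t=0$, there is an interior point $(t',x')$ with $\varrho(t',x')>0$ and $t'+x_d'<T$. By \eqref{hopf}, $u(t',x,\theta)\ge c$ for $|x-x'|\le2R$, with some $c,R>0$. Choose $\theta'\in\Sp$ such that $x^0=x'+(T-t')\theta'$ lies on the wall, and let $0<\epsilon<\min\{R/T,|\theta_d'|\}$.

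Let $\varphi(\theta)$ be smooth and nonzero, with $0\le\varphi\le1$ and support in $\{|\theta-\theta'|\le\epsilon\}\subset\{\theta_d<0\}$. The function $\I\varphi$ is continuous, and it is positive where $\varphi=0$. Hence $\I\varphi\ge-C_1\varphi$ for some $C_1$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,R]$ and $\zeta=0$ on $[2R,\infty)$. On $(t',T)$, the function
\[
\underline u=c\,\mathrm e^{-C_1(t-t')}\varphi(\theta)\,\zeta\big(|x-x'-(t-t')\theta'|+\epsilon(t-t')\big)
\]
satisfies $(Y-\I)\underline u\le0$ and has zero incoming datum. By comparison $u\ge\underline u$, and therefore $\varrho(T,x^0)>0$.

\step{The size of the increment.} Apply \eqref{hopf} at $(T,x^0)$, and apply Proposition \ref{point} to the finitely many pieces $P_tf_j$ that do not vanish near this point. For $x$ near $x^0$ and $0<\theta_d<\delta$ we obtain
\[
c\,\phi(Dx_d,\theta_d)\le u(T,x,\theta)\le Cx_d\,\theta_d^{\lambda-n}.
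\]
Consider $\bar x$ near $\bar x^0$, $0<x_d<\epsilon'h$ and $h^{1/n}<\theta_d<2h^{1/n}$, with $\epsilon'\le1$. By homogeneity and positivity of $\phi$,
\[
\Delta_hu(T,x,\theta)\ge(c-C\epsilon')\,h^{\lambda/n},
\]
with $c,C>0$ independent of $\epsilon'$ and $h$. Fix $\epsilon'$ small. The set considered has measure comparable to $h^{1+1/n}$, so \eqref{numbers} gives \eqref{lower}. In particular $\int_0^1h^{-1-2\sigma_*}\|\Delta_hu(T)\|^2\dd h=\infty$, which excludes $u(T)\in H^{\sigma_*}$.
\end{proof}

\section{Existence and uniqueness}
Well-posedness is studied in \cite[Section 4]{AC} through the Lumer--Phillips theorem. We take the same route and include a short proof in the class $\W$.

\begin{prop}\label{exist}
If $u_0\in L^2$ and $\theta_d^{1/2}g\in L^2$, then \eqref{rte} has a unique solution. For $g=0$ the solutions define a strongly continuous, positivity preserving semigroup $P_t$ on $L^2$, which contracts the $L^2$ and $L^\infty$ norms and propagates supports with speed at most $1$. For $G\in C_c^\infty(\R^{1+d}\times\Sp)$ and $F=(Y-\I)G$, the function
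\begin{equation}\label{lift}
u^G(t)=G(t)-\int_0^\infty P_{t'}F(t-t')\dd t'
\end{equation}
is a solution with incoming datum $G|_{\Sigma_-}$. On bounded time intervals, all its tangential derivatives are bounded and have bounded support.
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{energy}. Consider $\Lc$ on the domain of those $u\in L^2_xH^s_\theta$ with $\Lc u\in L^2$ and zero incoming trace. Applying \eqref{tgreen} to the time-independent functions $\pm u$ gives $\int\langle\Lc u,u\rangle\dd x\ge-\int\langle\I u,u\rangle\dd x$. So $\Lc$ is accretive, and its graph norm controls $\|u\|_s$.

For $u\in L^2_xH^s_\theta$ and test functions $\varphi\in C_c^\infty(\overline{\R^d_+}\times\Sp)$ that vanish on $\{x_d=0,\ \theta_d<0\}$, let
\[
\mathfrak a(u,\varphi)=\iint u\,(\varphi-\theta\cdot\nabla_x\varphi-\I\varphi).
\]
This form is continuous in $u$, and $\mathfrak a(\varphi,\varphi)\gtrsim\|\varphi\|_s^2$. Under these two conditions, Lions' projection theorem \cite[Chapter III]{Lions} gives, for each $f\in L^2$, a function $u$ with $\mathfrak a(u,\varphi)=\iint f\varphi$ for all such $\varphi$. Then $u+\Lc u=f$, and the incoming trace vanishes by \eqref{ext}. By the Lumer--Phillips theorem, $-\Lc$ generates a contraction semigroup. Its orbits are solutions when $u_0$ is in the domain, and then for all $u_0\in L^2$ by \eqref{energy}.

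Positivity and the $L^\infty$ bound follow from \eqref{tgreen}. Suppose that $u_0=0$ for $e\cdot x>c$, where $|e|=1$. Let $\zeta$ be smooth and nondecreasing, bounded together with $\zeta'$, and zero exactly on $(-\infty,c]$. Corollary \ref{comp} applies to $\pm\zeta(e\cdot x-t)u$ and shows that $u=0$ for $e\cdot x>c+t$.

The claims about $u^G$ follow from Duhamel's formula and $\partial u^G=u^{\partial G}$. General $g$ is reached by density and \eqref{energy}.
\end{proof}

\appendix
\section{Appendix}
A \emph{parallel} is a set $\{\theta\in\Sp\,|\,\theta\cdot e=c\}$ with $|e|=1$ and $|c|\le1$.

\begin{prop}
Let $0<r\le1$ and $\beta>0$. Let $M$ be a Lipschitz function with $|M|+r|\nabla M|\le A$, and let $E$ lie within geodesic distance $4r$ of the union of two parallels. Then, with constants depending only on $d,s,\beta$,
\begin{align}
|Mw|_s&\lesssim A\big(|w|_s+r^{-s}|w|_0\big),\label{mult}\\
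|w|_0&\lesssim\|w\|_{L^2(\Sp\setminus E)}+r^\beta|w|_\beta,\label{band}\\
|w|_0&\lesssim r^s|w|_s+r^{-1-s}|\theta_dw|_{-s}.\label{unc}
\end{align}
\end{prop}
\begin{proof}
For \eqref{mult}, use the Gagliardo seminorm and
\[
\int\min\{1,|\theta-\theta'|/r\}^2\,|\theta-\theta'|^{1-d-2s}\dd\theta'\lesssim r^{-2s}.
\]

The integral of $|w|^2$ over any parallel is at most $C|w|_0|w|_1$. To see this, assume by symmetry that its polar angle is at most $\pi/2$, and integrate along meridians away from the pole, with a cutoff that equals $1$ up to the angle $\pi/2$ and vanishes at $3\pi/4$. Hence $\int_E|w|^2\le Cr|w|_0|w|_1$. Let $w^\flat$ be the spectral projection of $w$ onto $(1-\Delta_\theta)^{1/2}\le\epsilon/r$. For small $\epsilon=\epsilon(d)$ we get $\int_E|w^\flat|^2\le\frac12|w^\flat|_0^2$. Also $|w-w^\flat|_0\le(r/\epsilon)^\beta|w|_\beta$. These two bounds give \eqref{band}.

Finally, take $M=\theta_d/(r^2+\theta_d^2)$. Then $\theta_dM\ge0$, and $\theta_dM\ge1/2$ for $|\theta_d|\ge r$. By \eqref{band} and \eqref{mult},
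\[
|w|_0^2\lesssim r^{2s}|w|_s^2+|\langle\theta_dw,Mw\rangle|\lesssim r^{2s}|w|_s^2+r^{-1-s}|\theta_dw|_{-s}\big(r^s|w|_s+|w|_0\big),
\]
and \eqref{unc} follows.
\end{proof}

\begin{prop}\label{integral}
Let $0<\mu<1$. For all $c>0$, $\bar k\in\R^{d-1}$ and $k^*\in\R$,
\[
\int_{\{c|k|^\mu\le|k|\}}\frac{c|k|^\mu}{c^2|k|^{2\mu}+(k_d-k^*)^2}\dd k_d\le C_\mu .
\]
\end{prop}
\begin{proof}
After a dilation by $c^{1/(1-\mu)}$ we may take $c=1$, and the domain becomes $\{|k|\ge1\}$. Put $y=|k_d-k^*|$ and $K=\max\{1,|(\bar k,k^*)|\}$, so that $\big||k|-K\big|\le y$. If $y\le K/2$, the integrand is at most $CK^\mu/(K^{2\mu}+y^2)$. If $y>K/2$, then $y>1/2$ and $|k|\le3y$, so the integrand is at most $3y^{\mu-2}$. Both bounds have uniformly bounded integrals.
\end{proof}

On the line we write $(-\partial_v^2)^sf(v)=c_s\,\mathrm{p.v.}\int(f(v)-f(v'))|v-v'|^{-n}\dd v'$ for the operator with symbol $|\xi|^{2s}$.

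\begin{prop}\label{zonal}
There are $C,D>0$, depending only on $d$ and $b_s$, such that for $f\in C_c^\infty(\R)$ and $|\theta_d|\le1/4$,
\[
\big|\I\big(f(\theta_d)\big)+D\,(-\partial_v^2)^sf(\theta_d)\big|\le C[f],\qquad[f]:=\sup_v\big(|f|+|vf'|+|v^2f''|\big).
\]
\end{prop}
\begin{proof}
Put $v=\theta_d$, $y=(0,\dots,0,v)\in\R^{d-1}$ and $H(y)=\sqrt{1-|y|^2}$. After an orthogonal map fixing $e_d$, we have $\theta=(H(y),y)$. Write $\theta'=(H(y+z),y+z)$ for $|z|<1/4$. The rest of the sphere and the kernel $b_1$ contribute $O(\sup|f|)$. Since $|\nabla H(y)|\lesssim|v|$, Taylor's formula gives
\[
\frac{\dd\theta'}{|\theta-\theta'|^{d-1+2s}}=\frac{1+a_1(z)+a_2(z)}{|z|^{d-1+2s}}\dd z,
\]
where $a_1$ is even, $|a_1|\lesssim v^2$ and $|a_2|\lesssim|v||z|+|z|^2$. As $f$ is smooth and $s<1$, the principal value may be taken symmetrically in $z$. Distinguishing $|l|\le|v|/2$ from $|l|>|v|/2$, we see that
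\[
v^2|f(v+l)+f(v-l)-2f(v)|\lesssim[f]\,l^2,\qquad|v|\,|f(v+l)-f(v)|\lesssim[f]\,|l|.
\]
So $a_1$ and $a_2$ contribute at most $C[f]\int_{|z|<1}|z|^{3-d-2s}\dd z\lesssim[f]$. Extend the main term to all $z\in\R^{d-1}$, at a cost $O(\sup|f|)$, and integrate out the first $d-2$ variables. The result is a negative multiple of $(-\partial_v^2)^sf(v)$.
\end{proof}

The degree $\lambda$ of the following profile is not new. It equals $2s$ times the persistence exponent $\frac1{2+2s}$ of the integrated symmetric $2s$-stable process, found by Profeta and Simon \cite{PS}. The associated harmonic function appears in probabilistic form in \cite{JP}. We give a direct construction with the bounds used in Section 3.

\begin{prop}[Grazing profile]\label{profile}
There is a function $\phi$, continuous on $[0,\infty)\times\R$, smooth and strictly positive for $x>0$, such that $\phi(R^nx,Rv)=R^\lambda\phi(x,v)$ for $R>0$ and
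\begin{equation}\label{model}
v\,\partial_x\phi+(-\partial_v^2)^s\phi=0\quad(x>0),\qquad\phi(0,v)=c\,v_-^\lambda\quad\text{with }c>0.
\end{equation}
With $\ell=x^{1/n}+|v|$, it satisfies
\begin{gather}
|\partial_v^j\phi|\lesssim\ell^{\lambda-j}\quad(j=0,1,2),\qquad|v\,\partial_x\phi|\lesssim\ell^{\lambda-2s},\label{phib}\\
\phi(x,v)\lesssim\min\{x^{\lambda/n},\,x\,v^{\lambda-n}\}\quad(v>0).\label{phiin}
\end{gather}
\end{prop}
\begin{proof}
For $\re z\ge0$ let
\[
B(z)=\frac1{\Gamma(\alpha)}\int_0^\infty\mathrm e^{-y-z/y}y^{\alpha-1}\dd y=\frac2{\Gamma(\alpha)}z^{\alpha/2}K_\alpha(2\sqrt z).
\]
Clearly $|B|\le1$, and $0<B<1$ on $(0,\infty)$. We use three standard properties of the Bessel function \cite[Chapter 10]{NIST}. First, $B=B_1+z^\alpha B_2$ with real entire functions $B_1,B_2$ and $B_1(0)=1$. Second, $|(z\partial_z)^jB|\le C_j\mathrm e^{-|z|^{1/2}}$. Third, $(z^{1-\alpha}B')'=z^{-\alpha}B$. Define
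\begin{equation}\label{phidef}
\phi(x,v)=\re\Big(c_\lambda\int_0^\infty\big(\mathrm e^{\mathrm iv\xi}B(z)-1\big)\,\xi^{-1-\lambda}\dd\xi\Big),\qquad z=\frac{\mathrm ix\xi^n}n,\quad c_\lambda=\mathrm e^{\mathrm i\pi(1+\lambda)/2}.
\end{equation}
Since $|B(z)-1|\lesssim|z|^\alpha\lesssim x^\alpha\xi^{1+\lambda}$, the integral converges and is continuous up to $x=0$. It is homogeneous of degree $\lambda$ and smooth for $x>0$. At $x=0$,
\[
\phi(0,v)=\re\big(c_\lambda\Gamma(-\lambda)(-\mathrm iv)^\lambda\big)=-\Gamma(-\lambda)\sin(\pi\lambda)\,v_-^\lambda ,
\]
and the constant is positive.

\step{The equation.} By \eqref{numbers}, $c_\lambda\xi^{-1-\lambda}=-(x/n)^\alpha z^{-\alpha}$. Hence $\partial_x\phi=\re\int_0^\infty\mathrm e^{\mathrm iv\xi}q(\xi)\dd\xi$, where
\[
q=-x^{-1}(x/n)^\alpha z^{1-\alpha}B'(z),\qquad\partial_\xi q=\mathrm i\,c_\lambda\,\xi^{2s-1-\lambda}B(z).
\]
The limit $q(0)$ exists and is real. Integrating by parts,
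\[
v\,\partial_x\phi=\re\Big(\mathrm iq(0)-c_\lambda\int_0^\infty\mathrm e^{\mathrm iv\xi}B(z)\,\xi^{2s-1-\lambda}\dd\xi\Big)=-(-\partial_v^2)^s\phi .
\]

\step{The bounds.} For $\nu>0$,
\[
\Big|\int_0^\infty\mathrm e^{\mathrm iv\xi}B(z)\,\xi^{\nu-1}\dd\xi\Big|\lesssim\min\{x^{-\nu/n},|v|^{-\nu}\}.
\]
The first bound follows by taking absolute values. For the second, split smoothly at $\xi=1/|v|$ and integrate by parts repeatedly in the high frequency piece; the functions $(\xi\partial_\xi)^jB(z)$ are bounded uniformly in $x$. The choices $\nu=1-\lambda$, $2-\lambda$ and $2s-\lambda$ give \eqref{phib}, the case $j=0$ being a consequence of homogeneity. For $v>0$, integrating the bound on $\partial_x\phi$ from $x=0$ gives $|\phi|\lesssim xv^{\lambda-n}$. With the case $j=0$, this proves \eqref{phiin}.

\step{Positivity for $v\le0$.} Let $x>0$ and $\vartheta=\pi/(2n)$. In the sector $-\vartheta\le\arg\xi\le0$ we have $|\mathrm e^{\mathrm iv\xi}|\le1$ and $\re z\ge0$. So we may rotate the contour in \eqref{phidef} to $\xi=\rho\,\mathrm e^{-\mathrm i\vartheta}$. Since $c_\lambda\mathrm e^{\mathrm i\lambda\vartheta}=-\mathrm e^{-\mathrm i\vartheta}$, we get
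\[
\phi(x,v)=\int_0^\infty\big(\cos\vartheta-B(x\rho^n/n)\,E(|v|\rho)\big)\rho^{-1-\lambda}\dd\rho,\qquad E(y)=\mathrm e^{-y\sin\vartheta}\cos(\vartheta+y\cos\vartheta).
\]
We have $E(y)\le\cos\vartheta$ for $y\ge0$. This is clear if $y\cos\vartheta\le\pi$. Otherwise $E(y)\le\mathrm e^{-\tan\vartheta}\le(1+\tan\vartheta)^{-1}\le\cos\vartheta$. As $0<B<1$, the integrand is positive.

\step{Positivity for $v>0$.} Let $f=\phi(1,\cdot)$. It is positive on $(-\infty,0]$ and tends to $0$ at $+\infty$. If $f\le0$ somewhere, it attains a nonpositive global minimum at some $v_1>0$. There $(-\partial_v^2)^sf<0$. By homogeneity, $\partial_x\phi(1,v_1)=(\lambda f(v_1)-v_1f'(v_1))/n\le0$. This contradicts \eqref{model}.
\end{proof}

\end{document}
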